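\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3.2cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathcal E}
\newcommand{\Le}{\mathrm L}
\newcommand{\W}{\mathrm W}
\newcommand{\Co}{\mathrm C}
\newcommand{\im}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Sl}{\mathcal S_{\mathrm{loc}}}
\newcommand{\Sr}{\mathcal S_{\R}}
\newcommand{\Spol}{\mathcal S_{\mathrm{pol}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Curl}{Curl}
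\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[KMS inequalities for all exponents]{Korn-Maxwell-Sobolev inequalities\\ in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gmeineder, Lewintan and Neff characterised the part maps $\A$ and differential operators $\B$ for which a field $P$ is controlled in $\Le^q$ by $\A[P]\in\Le^q$ and $\B P\in\Le^p$, for $p>1$ below the Sobolev threshold and $1<q<\infty$. We consider all $1\le p,q\le\infty$. On Lipschitz domains and for $q>1$ we obtain the classification for all operators. Reduced $\C$-ellipticity remains the sharp condition in the critical case $p=1$, whereas $q=\infty$ is governed by a new condition on polynomial solutions of high degree. For $q=1$, and for compactly supported fields with $q\in\{1,\infty\}$, we find the sharp conditions for constant rank operators in every dimension and for all operators in the plane. Examples show that this restriction cannot simply be dropped. The conditions on domains are also necessary and sufficient for the inequalities with partially vanishing boundary values, for operators of any order.
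\end{abstract}
\maketitle

\section{Introduction}
\subsection{Korn-Maxwell-Sobolev inequalities}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a Lipschitz domain, by which we always mean a bounded and connected one. For $1<q<\infty$, Korn's inequality bounds a gradient in $\Le^q(\Omega)$, up to a constant skew-symmetric matrix, by its symmetric part. The matrix fields of gradient plasticity or micromorphic elasticity are not gradients, and for them one uses estimates such as
\[
\min_{A\in\mathfrak{so}(n)}\norm{P-A}_{\Le^q(\Omega)}\le c\big(\norm{\sym P}_{\Le^q(\Omega)}+\norm{\Curl P}_{\Le^p(\Omega)}\big).
\]
A general theory of these \emph{Korn-Maxwell-Sobolev (KMS) inequalities} is due to \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN}. Let $V,\widetilde V,W$ be finite dimensional real inner product spaces, let $\A\colon V\to\widetilde V$ be a linear \emph{part map}, and let $\B=\sum_{|\alpha|=k}\B_\alpha\partial^\alpha$ with $k\geq1$ and linear maps $\B_\alpha\colon V\to W$. The inequality \emph{of the first kind} reads
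\begin{equation}\tag{KMS1}\label{KMS1}
\norm{\D^{k-1}P}_{\Le^q(\Omega)}\le c\Big(\norm{\D^{k-1}\A[P]}_{\Le^q(\Omega)}+|\Omega|^{\frac1n+\frac1q-\frac1p}\norm{\B P}_{\Le^p(\Omega)}\Big)
\end{equation}
for $P\in\Co_c^\infty(\Omega;V)$. Here $\Omega$ is any open set of finite measure, and $c$ must not depend on it. The power of $|\Omega|$ is dictated by scaling. It vanishes for $q=\frac{np}{n-p}$, and then \eqref{KMS1} is the full space inequality of \cite{GLN}. Given an integer $0\le j<k$, the inequality \emph{of the second kind} reads
\begin{equation}\tag{KMS2}\label{KMS2}
\min_{\Pi\in\mathcal K}\norm{\D^j(P-\Pi)}_{\Le^q(\Omega)}\le c\big(\norm{\D^j\A[P]}_{\Le^q(\Omega)}+\norm{\B P}_{\Le^p(\Omega)}\big)
\end{equation}
for $P\in\Co^\infty(\overline\Omega;V)$, where $\mathcal K$ is a finite dimensional space of polynomials. Between the two lies
\begin{equation}\tag{KMS3}\label{KMS3}
\norm{P}_{\W^{j,q}(\Omega)}\le c\big(\norm{\A[P]}_{\W^{j,q}(\Omega)}+\norm{\B P}_{\Le^p(\Omega)}\big)
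\end{equation}
for fields whose natural trace vanishes on a part $\Gamma$ of the boundary.

The two main theorems of \cite{GLN} are as follows. For $1<p<n$ and $q=\frac{np}{n-p}$, \eqref{KMS1} holds if and only if $\B$ is elliptic on $\ker\A$-valued fields. For $1<p<\frac n{k-j}$ and $1<q\le\frac{np}{n-(k-j)p}$, \eqref{KMS2} holds on all Lipschitz domains if and only if $\B$ is $\C$-elliptic on such fields.

\subsection{The remaining exponents}
We study all three inequalities for $1\le p,q\le\infty$. Theorems \ref{thm:A} and \ref{thm:B} below contain the two results just quoted and add the following.
\begin{itemize}
\item For $p=1$ and the critical exponent $q=\frac n{n-(k-j)}<\infty$, \eqref{KMS2} needs no further condition, whatever $j$ and $k$ are.
\item For $q=\infty$, \eqref{KMS2} holds precisely when $\A$ is injective on the space spanned by the values of $\D^jH$, where $H$ runs through the homogeneous polynomial solutions of $\B H=0$ of high degree. Injectivity on the span of the complex wave cone is not enough.
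\item For $q=1$, both kinds require injectivity of $\A$ on the span of those plane waves which can be localised in space. This may be much smaller than the span of the wave cone. For $q=\infty$, the criterion for \eqref{KMS1} depends on whether $p$ is finite.
\item \eqref{KMS3} holds for all $\Omega$ and $\Gamma$ exactly when \eqref{KMS2} holds for all $\Omega$. This settles the two points left open at the end of \cite[\S3.4]{GLN}, namely the necessity of reduced $\C$-ellipticity and the case of higher order operators.
\end{itemize}
There is one restriction. For $q=1$, and for \eqref{KMS1} with $q=\infty$, we prove sufficiency under the hypothesis
\begin{equation}\tag{H}\label{H}
\text{the rank of the symbol $\B[\xi]$ is constant on $\R^n\setminus\{0\}$,}\qquad\text{or}\qquad n=2.
\end{equation}
It is satisfied by every rotation invariant operator, and by all examples in \cite[\S4]{GLN}. We show that both theorems become false if \eqref{H} is deleted. We do not know the right criteria for these exponents when \eqref{H} fails.

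\subsection{Structure of the paper}
Section \ref{sec:context} reviews earlier work and the origin of our tools. The main results are stated and proved in Section \ref{sec:main}, and Section \ref{sec:ex} contains examples. The appendix constructs a parametrix needed for $q\in\{1,\infty\}$.

\section*{Notation}
Throughout, $0\le j<k$ and $m:=k-j$. Let $V_j$ be the space of symmetric $j$-linear maps on $\R^n$ with values in $V$. The map $\A$ acts on $V_j$ through the values, so that $\A[\D^jP]=\D^j\A[P]$. The symbols of $\B$ and $\D^j$ are $\B[\xi]=\sum_\alpha\xi^\alpha\B_\alpha$ and $J[\xi]v=v\otimes\xi^{\otimes j}$. We write $B_r$ for the open ball of radius $r$ about $0$. Elements of $\Co^\infty(\overline\Omega;V)$ are restrictions of smooth maps on $\R^n$. Complex valued fields are inserted into inequalities through their real and imaginary parts. Kernels and measures may be matrix valued and complex, and $\mu_\varepsilon$ is the image of $\mu$ under $x\mapsto\varepsilon x$; for a function, $\psi_\varepsilon=\varepsilon^{-n}\psi(\cdot/\varepsilon)$.

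On a Lipschitz domain $\Omega$ we put
\begin{align*}
\E(P)&:=\norm{\D^j\A[P]}_{\Le^q(\Omega)}+\norm{\B P}_{\Le^p(\Omega)},\\
\norm P_*&:=\sup\Big\{\Big|\int_\Omega\langle P,\varphi\rangle\dif x\Big| : \varphi\in\Co_c^\infty(\Omega;V),\ \norm\varphi_{\Le^\infty}+\norm{\D\varphi}_{\Le^\infty}\le1\Big\}.
\end{align*}
By the Arzel\`a-Ascoli theorem, every bounded sequence in $\Le^1(\Omega;V)$ has a subsequence which is Cauchy for $\norm\cdot_*$. By Ehrling's lemma,
\begin{equation}\label{eq:ehrling}
\norm P_{\W^{j,q}(\Omega)}\le c\big(\norm{\D^jP}_{\Le^q(\Omega)}+\norm P_*\big),\qquad1\le q\le\infty.
\end{equation}

\section{Context and previously known results}\label{sec:context}
\subsection{The case $p=1$}
On $\R^n$ the critical case $(p,q)=(1,\frac n{n-1})$ is understood. After the work \cite{GmSp,GLN0} on $\B=\Curl$, it was settled for all operators by \textsc{Gmeineder, Lewintan \& Van Schaftingen} \cite{GLVS}, using the strong estimates of \textsc{Bourgain \& Brezis} \cite{BB,VS}. Versions with a projection, for constant rank operators, are given in \cite{LS}. On domains the critical inequality is known for $(\A,\B)=(\sym,\Curl)$ by \textsc{Garroni, Leoni \& Ponsiglione} \cite{GLP} and \textsc{Conti \& Garroni} \cite{CG}, and the case $\A=0$ goes back to \textsc{Gmeineder \& Rai\c t\u a} \cite{GR}. For $\B=\dev\sym\Curl$ it was left open in \cite{LMN}, and \cite{GLVS} treats fields with vanishing trace on the whole boundary.

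Our argument on domains uses representation formulas with kernels supported in a cone, as in \textsc{Smith} \cite{Smith}. We take two disjoint cones and keep, at each point, the smaller of the two potentials. This minimum obeys a strong $\Le^1$-estimate by \textsc{Stolyarov}'s theorem on Maz'ya's $\Phi$-inequalities \cite{Stol}. That theorem has been used in a different way in \cite{Dai} to obtain Bourgain-Brezis estimates for Hodge systems on $\R^n$.

\subsection{The cases $q=1$ and $q=\infty$}
For $\B=\Curl$ on all matrices and non-injective $\A$, both exponents are excluded by the non-inequalities of \textsc{Ornstein} \cite{Orn} and \textsc{de Leeuw \& Mirkil} \cite{dLM}. For other operators they need not be. Our necessity proof for $q=1$ follows the approach of \textsc{Kirchheim \& Kristensen} \cite{KK} to Ornstein's theorem; related failures of $\Le^1$-compactness under constant rank constraints are found in \cite{AR}. The necessity proof for \eqref{KMS1} with $q=\infty$ adapts the duality argument of \cite{dLM}. The use of Hilbert's Nullstellensatz for estimates up to the boundary is classical, see \cite{Smith}, and \cite{Schiffer} for operators of constant rank over $\C$.

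\section{Main results}\label{sec:main}
\subsection{Algebraic conditions}
Following \cite{GLN,GLVS}, we call $\B$ \emph{reduced elliptic} if $\ker\A\cap\ker\B[\xi]=\{0\}$ for all $\xi\in\R^n\setminus\{0\}$. It is \emph{reduced $\C$-elliptic} if the same holds for the complexified maps and all $\xi\in\C^n\setminus\{0\}$, and \emph{reduced cancelling} if $\bigcap_{\xi\in\R^n\setminus\{0\}}\B[\xi](\ker\A)=\{0\}$.

We call $(\xi,v)\in(\R^n\setminus\{0\})\times V$ \emph{localisable} if there is a polynomial $\mathbf v\colon\R^n\to V$ with
\[
\mathbf v(0)=v\qquad\text{and}\qquad\B[\xi+\eta]\mathbf v(\eta)=O(|\eta|^{m+1})\quad\text{as }\eta\to0.
\]
By Taylor expansion it suffices to find such a $\mathbf v$ which is smooth near $0$. For $d>j$, let $\mathcal S^d\subset V_j$ be the span of all $\D^jH(x)$, where $x\in\R^n$ and $H$ is a $V$-valued homogeneous polynomial of degree $d$ with $\B H=0$. Derivatives of solutions are solutions, so Euler's identity gives $\mathcal S^{d+1}\subset\mathcal S^d$. Hence these spaces stabilise. We define
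\begin{align*}
\Sl&:=\spa\{J[\xi]v:(\xi,v)\text{ is localisable}\},\\
\Sr&:=\spa\{J[\xi]v:\xi\in\R^n\setminus\{0\},\ \B[\xi]v=0\},\\
\Spol&:=\mathcal S^d\quad\text{for all large }d.
\end{align*}
For $j=0$, $\Sr$ is the span of the wave cone. The solutions $(\xi\cdot x)^dv$ show that $\Sl\subset\Sr\subset\Spol$. If $\B$ has constant rank, then $\Sl=\Sr$, because the orthogonal projection onto $\ker\B[\xi]$ is smooth in $\xi\ne0$.

Finally, $(p,q)\in[1,\infty]^2$ is \emph{admissible} if $\frac1p-\frac1q\le\frac mn$, with the exception of the case $q=\infty$, $p=\frac nm>1$. These are the exponents of the embedding $\W^{m,p}(B_1)\hookrightarrow\Le^q(B_1)$. If $\A$ is injective, all our inequalities are trivial, and so we exclude this case.

\subsection{KMS inequalities of the first kind}
\begin{theoremA}[First kind]\label{thm:A}
Let $j=k-1$ and $1\le p,q\le\infty$, and let $\A$ be non-injective. If $q\in\{1,\infty\}$, assume \eqref{H}. Then the following are equivalent:
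\begin{enumerate}
\item There is $c>0$ such that \eqref{KMS1} holds for all open sets $\Omega\subset\R^n$ of finite positive measure and all $P\in\Co_c^\infty(\Omega;V)$.
\item The pair $(p,q)$ is admissible, $\B$ is reduced elliptic, and in addition
\begin{itemize}
\item $\B$ is reduced cancelling, if $(p,q)=(1,\frac n{n-1})$;
\item $\A$ is injective on $\Sl$, if $q=1$ or $p=q=\infty$;
\item $\A$ is injective on $\Sr$, if $p<q=\infty$.
\end{itemize}
\end{enumerate}
The implication {\rm(a)$\Rightarrow$(b)} holds without \eqref{H}.
\end{theoremA}

The case $(p,q)=(1,\frac n{n-1})$ is \cite[Thm.~3.1]{GLVS} and is included only to complete the list. The next four lemmas hold for every $j<k$. The first is the algebraic split of \cite{GLN} in terms of symbols.

\begin{lemma}\label{lem:split}
If $\B$ is reduced elliptic, then
\[
J[\xi]=M_0(\xi)\A J[\xi]+M_1(\xi)\B[\xi]\qquad(\xi\ne0)
\]
with rational maps $M_0,M_1$ which are smooth on $\R^n\setminus\{0\}$ and homogeneous of degrees $0$ and $-m$. In particular, $M_0$ is even.
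\end{lemma}
\begin{proof}
Choose a linear $G\colon\widetilde V\to V$ such that $G\A$ is the orthogonal projection onto $(\ker\A)^\perp$. With $b=\B[\xi]|_{\ker\A}$ and $C=(b^*b)^{-1}b^*$ we have $\mathrm{Id}=G\A+C\,\B[\xi](\mathrm{Id}-G\A)$. Now apply $J[\xi]$ and use $\A v=|\xi|^{-2j}(\A J[\xi]v)(\xi,\dots,\xi)$.
\end{proof}

For $q\in\{1,\infty\}$ the singular integral with symbol $M_0$ has to be replaced by a measure. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:measure}
Assume \eqref{H}, let $\B$ be reduced elliptic and let $\A$ be injective on $\Sl$. Then there are finite measures $\mu,\nu$ and a function $\psi$ of class $\Co^{n+1}$, all with compact support in $B_1$, such that
\begin{equation}\label{eq:measure}
\D^jP=\mu_\varepsilon*\D^j\A[P]+\varepsilon^m\nu_\varepsilon*\B P+\psi_\varepsilon*\D^jP
\end{equation}
for all $\varepsilon>0$ and $P\in\Co^\infty(\R^n;V)$. If $\A$ is injective on $\Sr$ and $p>n$, one can take $\nu\in\Le^{p'}$.
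\end{lemma}

The necessary conditions come from modulated plane waves.

\begin{lemma}\label{lem:wave}
Let $\xi\in\R^n\setminus\{0\}$, $v\in\ker\B[\xi]$ and $\phi\in\Co_c^\infty(\Omega)$. There are smooth complex fields $P_\lambda$, supported in $\supp\phi$, such that $\norm{P_\lambda}_*\to0$ and, uniformly as $\lambda\to\infty$,
\begin{enumerate}
\item $\D^jP_\lambda=e^{\im\lambda\xi\cdot x}\phi\,J[\xi]v+O(\lambda^{-1})$;
\item $\B P_\lambda=O(\lambda^{-1})$, if $(\xi,v)$ is localisable;
\item $\B P_\lambda=e^{\im\lambda\xi\cdot x}\phi_1+O(\lambda^{-1})$ with a fixed $\phi_1\in\Co_c^\infty(\Omega;W)$, if $m=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\mathbf v$ from the definition if $(\xi,v)$ is localisable, and $\mathbf v\equiv v$ otherwise. Put
\[
P_\lambda=(\im\lambda)^{-j}e^{\im\lambda\xi\cdot x}\,\mathbf v\big(\tfrac{\partial}{\im\lambda}\big)\phi,\qquad\text{so that}\qquad\B P_\lambda=(\im\lambda)^me^{\im\lambda\xi\cdot x}R\big(\tfrac\partial{\im\lambda}\big)\phi
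\]
with $R(\eta)=\B[\xi+\eta]\mathbf v(\eta)$. Then (a) is clear. Since $R(0)=0$ we get (c), and (b) holds because $R$ then has no terms of degree at most $m$. One integration by parts gives $\norm{P_\lambda}_*=O(\lambda^{-1})$.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $\A$ be non-injective, let $Q$ be an open cube in a Lipschitz domain $\Omega$, and suppose that
\begin{equation}\label{eq:weak}
\norm{\D^jP}_{\Le^q(\Omega)}\le c_*\big(\E(P)+\norm P_*\big)
\end{equation}
for all $P\in\Co_c^\infty(Q;V)$. Then $(p,q)$ is admissible. If $q=1$, then $\A$ is injective on $\Sl$.
\end{lemma}
\begin{proof}
Taking $P=uv$ with $0\ne v\in\ker\A$ and using Poincar\'e's inequality, we get $\norm{\D^ju}_{\Le^q}\le c\norm{\D^ku}_{\Le^p}$ for $u\in\Co_c^\infty(Q)$. Scaling yields $\frac1p-\frac1q\le\frac mn$. The exceptional pair is ruled out by cut-offs and translates of $x_1^j\log\log\frac1{|x|}$.

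Let $q=1$ and let $\mathcal D$ be the set of all $J[\xi]v$ with $(\xi,v)$ localisable. It is invariant under multiplication by real numbers. On $V_j$ define $f_0(y)=c_*|\A y|-|y|$ and
\[
f_{s+1}(y)=\inf\frac1{2\pi}\int_0^{2\pi}f_s(y+h(t)z)\dif t,
\]
the infimum being over all $z\in\mathcal D$ and all real trigonometric polynomials $h$ with mean zero. We claim that each $f_s$ is finite, has Lipschitz constant at most that of $f_0$, and satisfies
\begin{equation}\label{eq:ind}
\int_Qf_s(\D^jP)\dif x\ge-c_*\big(\norm{\B P}_{\Le^p}+\norm P_*\big)\qquad\text{for all }P\in\Co_c^\infty(Q;V).
\end{equation}
For $s=0$ this is \eqref{eq:weak}. Assume it for some $s$. Divide $Q$ into congruent cubes $Q_i$, and choose $z_i=J[\xi_i]v_i\in\mathcal D$, polynomials $h_i$ as above and $\phi_i\in\Co_c^\infty(Q_i;[0,1])$. Superposing real and imaginary parts of the waves from Lemma \ref{lem:wave}, we find $R_\lambda\in\Co_c^\infty(Q;V)$ with
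\[
\D^jR_\lambda=\sum_i\phi_i\,h_i(\lambda\xi_i\cdot x)z_i+O(\lambda^{-1}),\qquad\norm{\B R_\lambda}_{\Le^\infty}+\norm{R_\lambda}_*\to0.
\]
Apply \eqref{eq:ind} to $P+R_\lambda$. Let $\lambda\to\infty$, and then let $\phi_i$ tend to $1$ on $Q_i$. This gives
\[
\sum_i\int_{Q_i}\frac1{2\pi}\int_0^{2\pi}f_s\big(\D^jP(x)+h_i(t)z_i\big)\dif t\dif x\ge-c_*\big(\norm{\B P}_{\Le^p}+\norm P_*\big).
\]
For $P=0$ and a single cube we obtain $f_{s+1}(0)\ge0$. As an infimum of functions with a common Lipschitz constant, $f_{s+1}$ is therefore finite and Lipschitz with that constant. For general $P$, choose $(z_i,h_i)$ almost optimal for the value of $\D^jP$ at the centre of $Q_i$, and refine the partition. This proves \eqref{eq:ind} for $s+1$.

The $f_s$ decrease, vanish at $0$, and are even and positively $1$-homogeneous. Their limit $f$ is thus Lipschitz, even and positively $1$-homogeneous, and $f(y)\le\frac1{2\pi}\int_0^{2\pi}f(y+h(t)z)\dif t$ for $z\in\mathcal D$. By density this holds for all $h\in\Le^1(0,2\pi)$ with mean zero. Two-valued $h$ show that $f$ is convex along $\mathcal D$. By \cite[Thm.~1.1]{KK}, a real, positively $1$-homogeneous function on a finite dimensional space which is convex along a balanced spanning cone of directions has a linear minorant. We apply this on $\Sl$. Since $f$ is even, $f_0\ge f\ge0$ there, that is, $|y|\le c_*|\A y|$ for $y\in\Sl$.
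\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Thm.~3.1]{GLVS} we may assume $(p,q)\ne(1,\frac n{n-1})$. Write $U=\D^{k-1}P$.

\emph{(b)$\Rightarrow$(a).} By scaling, let $|\Omega|=1$. If $1<q<\infty$, we use Lemma \ref{lem:split}. The multiplier $M_0$ is bounded on $\Le^q$ by Mihlin's theorem. The kernel of $M_1$ is bounded by $c|x|^{1-n}$. It maps $\Le^p(\Omega)$ to $\Le^q(\Omega)$ uniformly in $\Omega$, by the Hardy-Littlewood-Sobolev inequality if $\frac1p-\frac1q=\frac1n$, and otherwise by splitting it at $|x|=1$ and using the inequalities of Young and H\"older.

If $q\in\{1,\infty\}$, we use \eqref{eq:measure}. Since $|\Omega|=1$,
\[
\norm{\psi_\varepsilon*U}_{\Le^q(\Omega)}\le\varepsilon^{-n}\norm\psi_{\Le^\infty}\norm U_{\Le^1(\Omega)}\le\tfrac12\norm U_{\Le^q(\Omega)}
\]
for a fixed large $\varepsilon$, so this term is absorbed. Convolution with $\mu_\varepsilon$ or $\nu_\varepsilon$ is bounded on $\Le^q$, which suffices if $q\le p$. If $p<q=\infty$, then $p>n$ and we use $\nu\in\Le^{p'}$.

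\emph{(a)$\Rightarrow$(b).} Admissibility and the condition for $q=1$ follow from Lemma \ref{lem:interior}. Suppose that $0\ne v\in\ker\A\cap\ker\B[\xi]$, and choose coordinates with $\xi=e_1$. For $0\ne\phi\in\Co_c^\infty((0,1)^n)$ take $P=\phi(x_1/\varepsilon,x_2,\dots,x_n)v$ on $\Omega=(0,\varepsilon)\times(0,1)^{n-1}$. Then $\A[P]=0$, $\norm U_{\Le^q}\ge c^{-1}\varepsilon^{1-k+1/q}$ and $\norm{\B P}_{\Le^p}\le c\varepsilon^{1-k+1/p}$ for small $\varepsilon$. So \eqref{KMS1} gives $1\le c\varepsilon^{1/n}$, which is absurd. Hence $\B$ is reduced elliptic.

Let $q=\infty$. By \eqref{KMS1} on $B_1$ and the theorems of Hahn-Banach and Riesz, there are finite measures $\sigma,\tau$, with $\tau\in\Le^{p'}(B_1)$ if $p<\infty$, such that
\[
U(0)=\int\mathrm d\sigma\,\A[U]+\int\mathrm d\tau\,\B P\qquad\text{for all }P\in\Co_c^\infty(B_1;V).
\]
Let $z=J[\xi]v$, where $(\xi,v)$ is localisable if $p=\infty$, and merely $\xi\neq0$ and $\B[\xi]v=0$ if $p<\infty$. Insert the waves of Lemma \ref{lem:wave} with $\phi\in\Co_c^\infty(B_r;[0,1])$ and $\phi(0)=1$. The last integral tends to $0$, by part (b) in the first case and by part (c) and the Riemann-Lebesgue lemma in the second. Therefore
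\[
|z-\sigma(\{0\})\A z|\le|\sigma|(B_r\setminus\{0\})\,|\A z|.
\]
Letting $r\to0$ gives $z=\sigma(\{0\})\A z$. This identity is linear in $z$, so it holds on $\Sl$ or $\Sr$, respectively.
\end{proof}

\subsection{KMS inequalities of the second kind}
Let $\Gamma\subset\partial\Omega$ be relatively open and let $\B^*$ be the formal adjoint of $\B$. We say that $P\in\Co^\infty(\overline\Omega;V)$ has \emph{vanishing $\B$-trace on $\Gamma$} if
\begin{equation}\label{eq:trace}
\int_\Omega\langle\B P,\varphi\rangle\dif x=\int_\Omega\langle P,\B^*\varphi\rangle\dif x
\end{equation}
for all $\varphi\in\Co_c^\infty(\R^n;W)$ with $\supp\varphi\cap\partial\Omega\subset\Gamma$. For $k=1$ this is the condition $\B[\nu_{\partial\Omega}]P=0$ on $\Gamma$ of \cite[\S3.4]{GLN}.

\begin{theoremA}[Second kind and partial boundary values]\label{thm:B}
Let $0\le j<k$ and $1\le p,q\le\infty$, and let $\A$ be non-injective. If $q=1$, assume \eqref{H}. Then the following are equivalent:
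\begin{enumerate}
\item There is a finite dimensional space $\mathcal K$ of $V$-valued polynomials such that, for every Lipschitz domain $\Omega$, \eqref{KMS2} holds with some $c>0$ for all $P\in\Co^\infty(\overline\Omega;V)$.
\item For every Lipschitz domain $\Omega$ and every non-empty, relatively open $\Gamma\subset\partial\Omega$, \eqref{KMS3} holds with some $c>0$ for all $P\in\Co^\infty(\overline\Omega;V)$ with vanishing $\B$-trace on $\Gamma$.
\item The pair $(p,q)$ is admissible, $\B$ is reduced $\C$-elliptic, and in addition
\begin{itemize}
\item $\A$ is injective on $\Sl$, if $q=1$;
\item $\A$ is injective on $\Spol$, if $q=\infty$.
\end{itemize}
\end{enumerate}
The implications {\rm(a)$\Rightarrow$(c)} and {\rm(b)$\Rightarrow$(c)} hold without \eqref{H}.
\end{theoremA}

We need two algebraic and two analytic lemmas. Below, $\mathbb L_1$ and $\mathbb L_2$ denote homogeneous constant coefficient differential operators of orders $d$ and $d-m$.

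\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item If $\B$ is reduced $\C$-elliptic, there are $d\ge m$, $\mathbb L_1$ and $\mathbb L_2$ such that $\D^{d+j}P=\mathbb L_1\D^j\A[P]+\mathbb L_2\B P$ for all $P$.
\item If $\A$ is injective on $\Spol$, there are $d\ge m$, $\mathbb L_2$ and a linear map $L$ such that $\D^d(\D^jP-L\D^j\A[P])=\mathbb L_2\B P$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Smith's theorem (\cite{Smith}, see \cite[Lem.~3.1]{GLN}), $\D^{d+j}=\mathbb L_2\B$ on $\ker\A$-valued fields for large $d$. Apply this to $P-G\A[P]$, with $G$ as in the proof of Lemma \ref{lem:split}.

(b) Choose $d\ge m$ with $\mathcal S^{d+j}=\Spol$, and $L$ such that $\ell:=\mathrm{Id}-L\A$ vanishes on this space. Let $H$ be the term of degree $d+j$ in the Taylor expansion of $P$ at $x$. If $\D^{d-m}\B P(x)=0$, then $\B H=0$, hence $\ell\D^jH\equiv0$ and $\D^d\ell\D^jP(x)=0$. Both $\D^{d-m}\B P(x)$ and $\D^d\ell\D^jP(x)$ are fixed linear functions of $\D^{d+j}P(x)$. So the second factors through the first.
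\end{proof}

An \emph{exponential solution} is a field $F(x)=e^{\zeta\cdot x}\pi(x)$ with $\zeta\in\C^n\setminus\{0\}$, a polynomial $\pi$ with values in $V+\im V$, and $\B F=0$.

\begin{lemma}\label{lem:exp}
Every $z\in\Spol$ is a finite sum $\sum_i\D^jF_i(0)$ with exponential solutions $F_i$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a complex linear form on $V_j+\im V_j$ which vanishes on $\D^jF(0)$ for all exponential solutions $F$. We must show that it vanishes on $\Spol$. Identify $V$ with $\R^N$ and put $R=\C[Z_1,\dots,Z_n]$. Let $\mathscr M\subset R^N$ be the module generated by the rows of $\B[Z]$, and let $g=\lambda\circ J[Z]\in R^N$.

Fix $\zeta\ne0$, with maximal ideal $\mathfrak m\subset R$, and $s\in\mathbb N$. A linear form on $R^N$ vanishing on $\mathfrak m^sR^N$ is a combination of derivatives at $\zeta$. It is therefore of the form $h\mapsto(h(\partial)F)(0)$ with $F=e^{\zeta\cdot x}\pi(x)$. If it also vanishes on $\mathscr M$, then all derivatives of $\B F$ vanish at $0$. So $F$ is an exponential solution, and the form vanishes on $g$. This shows that $g\in\mathscr M+\mathfrak m^sR^N$ for all $s$. By Krull's intersection theorem \cite[Thm.~10.17]{AM}, applied to $R^N/\mathscr M$, there is $f\in1+\mathfrak m$ with $fg\in\mathscr M$.

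Thus the ideal $\{f\in R:fg\in\mathscr M\}$ has no zero in $\C^n\setminus\{0\}$. By the Nullstellensatz it contains all monomials of some degree $d\geq1$. If $H$ is homogeneous of degree $d+j$ and $\B H=0$, it follows that $\D^d\lambda(\D^jH)=0$. As $\lambda(\D^jH)$ is homogeneous of degree $d$, it is zero. Hence $\lambda$ vanishes on $\mathcal S^{d+j}\supset\Spol$.
\end{proof}

By a \emph{truncated cone} we mean $\mathcal C=\{r\theta:0<r<r_0,\ \theta\in O\}$ with $O\subset\mathbb S^{n-1}$ open and non-empty.

\begin{lemma}\label{lem:cone}
Let $\mathcal C$ be a truncated cone and let $d\ge m$, $\mathbb L_1$ and $\mathbb L_2$ be given. There are $\omega\in\Co_c^\infty(\mathcal C)$, a distribution $T$ and a function $K$, with compact supports in $\mathcal C\cup\{0\}$, such that for smooth maps on $\R^n$
\[
\D^du=\mathbb L_1f_1+\mathbb L_2f_2\qquad\Longrightarrow\qquad u=\omega*u+T*f_1+K*f_2.
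\]
Moreover, $|K(z)|\le c|z|^{m-n}$ and $|T(z)|\le c|z|^{-n}$ for $z\ne0$, $\widehat T$ is a Mihlin multiplier, and $T=0$ if $\mathbb L_1=0$.
\end{lemma}
\begin{proof}
Take $\vartheta\in\Co_c^\infty(O)$ with integral $1$. For a test function $\varphi$, average the identity $\varphi(0)=\frac{(-1)^d}{(d-1)!}\int_0^\infty r^{d-1}\partial_r^d[\varphi(r\theta)]\dif r$ against $\vartheta(\theta)$. This gives
\[
\delta_0=\sum_{|\alpha|=d}\partial^\alpha\Big(\frac d{\alpha!}\frac{z^\alpha}{|z|^n}\vartheta\big(\tfrac z{|z|}\big)\Big).
\]
Multiply the functions in brackets by a cut-off in $\Co_c^\infty(B_{r_0})$ which equals $1$ near $0$, and call the products $E_\alpha$. Then $\delta_0=\omega+\sum_\alpha\partial^\alpha E_\alpha$ with $\omega\in\Co_c^\infty(\mathcal C)$, so $u=\omega*u+\sum_\alpha E_\alpha*\partial^\alpha u$. The formula follows, with $T$ and $K$ composed of derivatives of the $E_\alpha$ of orders $d$ and $d-m$. The pointwise bounds hold by homogeneity. Finally, $E_\alpha=\sum_{l\ge0}2^{l(n-d)}\phi_\alpha(2^l\cdot)$ with $\phi_\alpha\in\Co_c^\infty(\R^n)$, whence $|\partial^\gamma\widehat{E_\alpha}(\xi)|\le c_\gamma(1+|\xi|)^{-d-|\gamma|}$. This yields the claim on $\widehat T$.
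\end{proof}

\begin{lemma}[Two cones]\label{lem:two}
Let $m<n$ and $q=\frac n{n-m}$. Let $\vartheta_1,\vartheta_2\ge0$ be smooth functions on $\mathbb S^{n-1}$ with disjoint supports, and put $k_s(z)=|z|^{m-n}\vartheta_s(z/|z|)$. Then
\[
\norm{\min\{k_1*f,k_2*f\}}_{\Le^q(\R^n)}\le c\norm f_{\Le^1(\R^n)}\qquad\text{for all }0\le f\in\Le^1(\R^n).
\]
\end{lemma}
\begin{proof}
Let first $q\ge2$. If $k_1(x)k_2(x-y)\ne0$, the angle between $x$ and $x-y$ is bounded below, so $|x|\le c|y|$. Hence
\[
\int\big(k_1(x)k_2(x-y)\big)^{q/2}\dif x\le c\int_{\{|x|\le c|y|\}}|x|^{-n/2}|x-y|^{-n/2}\dif x\le c
\]
uniformly in $y$. Minkowski's inequality gives $\norm{(k_1*f)(k_2*f)}_{\Le^{q/2}}\le c\norm f_{\Le^1}^2$, which suffices.

For $q<2$ we use \cite[Thm.~2.1]{Stol}, which states the following. Let $\mathbf k$ be a vector valued kernel, homogeneous of degree $m-n$ and Lipschitz on the sphere. Let $\Phi$ be locally Lipschitz and positively $q$-homogeneous, with $\int_{\mathbb S^{n-1}}\Phi(\pm\mathbf k)=0$. Then $|\int\Phi(\mathbf k*g)\dif x|\le c\norm g_{\Le^1}^q$ for all scalar $g\in\Co_c^\infty(\R^n)$ with integral zero. We take $\mathbf k=(k_1,k_2)$ and $\Phi(a,b)=\min\{|a|,|b|\}^q$, so that $\Phi(\pm\mathbf k)\equiv0$. For $f\in\Co_c^\infty(\R^n)$ choose $g=f-f_R$. Since $\mathbf k*f_R\to0$ uniformly as $R\to\infty$, Fatou's lemma gives the claim. The general case follows by approximation in $\Le^1$ and Fatou's lemma again.
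\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $U=\D^jP$. In Steps 1--3 we assume (c) and prove
\begin{equation}\label{eq:apriori}
\norm P_{\W^{j,q}(\Omega)}\le c\big(\E(P)+\norm P_*\big)\qquad\text{for all }P\in\Co^\infty(\overline\Omega;V).
\end{equation}
Let $\varrho=\dist(\cdot,\R^n\setminus\Omega)$. The domain $\Omega$ is a finite union of open sets $\Omega'$, each of which has a truncated cone $\mathcal C$ and a constant $0<c_0\le1$ with
\begin{equation}\label{eq:geom}
\varrho(x-z)\ge c_0(\varrho(x)+|z|)\qquad\text{for all }x\in\Omega',\ z\in\mathcal C\cup\{0\}.
\end{equation}
Indeed, in a boundary chart $\varrho$ is comparable to the vertical distance from the graph, and one takes $-\mathcal C$ short and narrow around the inward vertical direction. Away from the boundary any short cone will do. By \eqref{eq:ehrling} it suffices to estimate $\norm U_{\Le^q(\Omega')}$. On $\Omega'$, the convolutions in Lemma \ref{lem:cone} only involve values in $\Omega$, and $|\omega*U|\le c\norm P_*$.

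\emph{Step 1: $1<q<\infty$.} Lemmas \ref{lem:alg}(a) and \ref{lem:cone} give
\begin{equation}\label{eq:rep}
U=\omega*U+T*\A[U]+K*\B P.
\end{equation}
Convolution with $T$ is bounded on $\Le^q$. The last term is estimated by Young's inequality if $\frac1p-\frac1q<\frac mn$, and by the Hardy-Littlewood-Sobolev inequality if equality holds and $p>1$. There remains the case $p=1$, $q=\frac n{n-m}$. Use \eqref{eq:rep} for two subcones of $\mathcal C$ whose sets of directions have disjoint closures. Their kernels satisfy $|K_s|\le ck_s$ with $k_1,k_2$ as in Lemma \ref{lem:two}. With $f=\mathbf 1_\Omega|\B P|$ we obtain
\[
|U|\le c\norm P_*+|T_1*\A[U]|+|T_2*\A[U]|+c\min\{k_1*f,k_2*f\}\qquad\text{on }\Omega',
\]
and Lemma \ref{lem:two} applies.

\emph{Step 2: $q=\infty$.} By Lemmas \ref{lem:alg}(b) and \ref{lem:cone}, the field $u=U-L\A[U]$ satisfies
\begin{equation}\label{eq:repinf}
u=\omega*u+K*\B P.
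\end{equation}
Admissibility means that $mp>n$ or $(m,p)=(n,1)$, and in both cases $K\in\Le^{p'}$. Hence $|u|\le c(\norm P_*+\norm{\B P}_{\Le^p(\Omega)})$ on $\Omega'$, as required.

\emph{Step 3: $q=1$.} We may take $p=1$. On the layer $\{x\in\Omega':2^{-l}<\varrho(x)\le2^{1-l}\}$, $l\in\mathbb Z$, we use \eqref{eq:measure} with $\varepsilon=c_02^{-l-1}$. The $\varepsilon$-neighbourhoods of the layers lie in $\Omega$ and have bounded overlap. So the first two terms of \eqref{eq:measure} contribute at most $c\,\E(P)$ to $\norm U_{\Le^1(\Omega')}$. Into the third we insert \eqref{eq:rep}:
\[
\psi_\varepsilon*U=(\psi_\varepsilon*\omega)*U+(\psi_\varepsilon*T)*\A[U]+(\psi_\varepsilon*K)*\B P.
\]
At a point $x$ of the layer, the right-hand side only involves points $y=x-z-w$ with $z\in\mathcal C\cup\{0\}$ and $|w|\le\varepsilon\le\frac{c_0}2\varrho(x)$. By \eqref{eq:geom}, these lie in $\Omega$ and satisfy
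\begin{equation}\label{eq:comp}
c^{-1}(\varepsilon+|x-y|)\le\varrho(y)\le c(\varepsilon+|x-y|).
\end{equation}
The smooth functions $\psi_\varepsilon*\omega$ are uniformly bounded in $\Co^{j+1}$, so the first term is at most $c\norm P_*$. Next,
\[
|(\psi_\varepsilon*T)(z)|+|(\psi_\varepsilon*K)(z)|\le c(\varepsilon+|z|)^{-n}.
\]
For $|z|\ge2\varepsilon$ this follows from the pointwise bounds on $T$ and $K$. For $|z|<2\varepsilon$ it holds because $\widehat T,\widehat K$ are bounded and $\widehat\psi\in\Le^1$. By \eqref{eq:comp}, the other two terms at $x$ are thus bounded by
\[
c\int_{\{y\in\Omega:\,|x-y|\le c\varrho(y)\}}\frac{|\A[U](y)|+|\B P(y)|}{\varrho(y)^n}\dif y.
\]
By Fubini's theorem, the integral of this expression over $x\in\Omega'$ is at most $c\,\E(P)$. This completes the proof of \eqref{eq:apriori}.

\emph{Step 4: (c) implies (a) and (b).} By Lemma \ref{lem:alg}(a), every distributional solution of $\D^j\A[\Pi]=0$, $\B\Pi=0$ on a connected open set is a polynomial of degree less than $d+j$. Let $\mathcal K$ be the space of these polynomial solutions. By \eqref{eq:apriori}, applied to differences, any sequence $(P_i)$ with $\norm{P_i}_{\W^{j,q}}=1$ and $\E(P_i)\to0$ has a subsequence converging in $\W^{j,q}(\Omega;V)$. Its limit $P$ has norm $1$ and belongs to $\mathcal K$.

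If the estimate $\dist_{\W^{j,q}}(\cdot,\mathcal K)\le c\,\E$ failed, there would be such a sequence at distance $1$ from $\mathcal K$, a contradiction. This proves (a). If (b) failed, there would be such a sequence with vanishing $\B$-traces on $\Gamma$ and with $\A[P]=0$. Take a ball $B$ centred on $\Gamma$ with $B\cap\partial\Omega\subset\Gamma$. Passing to the limit in \eqref{eq:trace} shows that $\B(\mathbf 1_\Omega P)=0$ in $B$, and also $\A[\mathbf 1_\Omega P]=0$. So $\mathbf 1_\Omega P$ is a polynomial on $B$ which vanishes on $B\setminus\overline\Omega$. Hence the polynomial $P$ is zero, again a contradiction.

\emph{Step 5: (a) or (b) implies (c).} For a unit vector $e$ and $0<\tau<1$, consider the Lipschitz domain $\Omega=\{x\in B_1:x\cdot e>\tau|x|\}$. We claim that \eqref{eq:weak} holds on $\Omega$ for all $P\in\Co_c^\infty(B_1;V)$. Under (b), take $\Gamma=\{x:|x|=1,\ x\cdot e>\tau\}$ and apply \eqref{eq:ehrling} to $\A[P]$. Under (a), note that finitely many test functions in $\Co_c^\infty(\Omega;V_j)$ separate the points of $\D^j\mathcal K$. Therefore $\norm{\D^j\Pi}_{\Le^q(\Omega)}\le c(\norm{\D^j(P-\Pi)}_{\Le^q(\Omega)}+\norm P_*)$ for all $\Pi\in\mathcal K$, and the claim follows. Lemma \ref{lem:interior} now gives admissibility and the condition for $q=1$. Fix $\eta\in\Co_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$.

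Suppose that $\A v=0$ and $\B[\zeta]v=0$ for some complex $v\ne0$ and $\zeta\ne0$. Choose $e$ with $\zeta\cdot e\ne0$, and rescale $\zeta$ so that $\zeta\cdot e=-1$. For $\tau$ close to $1$,
\begin{equation}\label{eq:decay}
\operatorname{Re}(\zeta\cdot x)\le-\tfrac12|x|\qquad\text{whenever }x\cdot e\ge\tau|x|.
\end{equation}
Put $P_\lambda=\lambda^{n/q-j}\eta\,e^{\lambda\zeta\cdot x}v$. As $\lambda\to\infty$, $\norm{\D^jP_\lambda}_{\Le^q(\Omega)}$ has a positive limit, while $\E(P_\lambda)$ decays exponentially. The test functions in $\norm\cdot_*$ satisfy $|\varphi(x)|\le|x|$, so $\norm{P_\lambda}_*\le c\lambda^{n/q-j-n-1}\to0$. This contradicts \eqref{eq:weak}. Hence $\B$ is reduced $\C$-elliptic.

Finally let $q=\infty$, and let $z\in\Spol$ with $\A z=0$. By Lemma \ref{lem:exp}, $z=\sum_i\D^jF_i(0)$ with exponential solutions $F_i$ of frequencies $\zeta_i$. Choose $e$ with $\zeta_i\cdot e\ne0$ for all $i$. For $s\in\C\setminus\{0\}$, the field $s^{-j}F_i(sx)$ is again an exponential solution with the same $j$-th derivative at $0$. So we may assume that $\zeta_i\cdot e=-1$, and choose $\tau$ such that all $\zeta_i$ satisfy \eqref{eq:decay}. Then $F=\operatorname{Re}\sum_iF_i$ solves $\B F=0$, has $\D^jF(0)=z$, and decays exponentially with all its derivatives on $\{x\cdot e\ge\tau|x|\}$. Since $\A z=0$, we have $|\A[\D^jF(x)]|\le c\min\{|x|,|x|^{-1}\}$ there. Define
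\begin{equation}\label{eq:lac}
P_N(x)=\eta(x)\sum_{l=1}^N2^{-lj}F(2^lx).
\end{equation}
These fields are bounded in $\Le^1(\Omega)$ and in $\Co^k(\overline\Omega\setminus B_{1/2})$. On $\Omega\cap B_{1/2}$ we have $\B P_N=0$ and $|\D^j\A[P_N]|\le c\sum_l\min\{2^l|x|,(2^l|x|)^{-1}\}\le c$. So the right-hand side of \eqref{eq:weak} stays bounded. As $\D^jP_N(0)=Nz$, we conclude that $z=0$.
\end{proof}

If all exponents are required at once, no hypothesis on $\B$ is needed.

\begin{corollary}
Let $\A$ be non-injective. Statement {\rm(a)} of Theorem \ref{thm:B} holds for every admissible pair $(p,q)$ if and only if $\A$ is injective on $\Spol$.
\end{corollary}
\begin{proof}
Necessity follows from the case $p=q=\infty$. Conversely, inserting $P=e^{\zeta\cdot x}v$ into Lemma \ref{lem:alg}(b) shows that $\B$ is reduced $\C$-elliptic. This covers $q>1$. For $q=1$, replace Step 3 by \eqref{eq:repinf} and use $K\in\Le^1$.
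\end{proof}

\section{Examples: Inequalities and non-inequalities}\label{sec:ex}
Unless stated otherwise, $j=0$.

\subsection{$\Curl$- and $\inc$-based operators}
Let $n=3$, $V=\R^{3\times3}$ and $\inc P=\Curl((\Curl P)^\top)$. Every reduced $\C$-elliptic pair in the tables of \cite[\S4]{GLN} now gives critical inequalities with $p=1$ on Lipschitz domains. For instance, with the respective spaces $\mathcal K$,
\begin{align*}
\min_{\Pi\in\mathcal K}\norm{P-\Pi}_{\Le^{3/2}(\Omega)}&\le c\big(\norm{\sym P}_{\Le^{3/2}(\Omega)}+\norm{\dev\sym\Curl P}_{\Le^1(\Omega)}\big),\\
\min_{\Pi\in\mathcal K}\norm{P-\Pi}_{\Le^{3}(\Omega)}&\le c\big(\norm{\dev P}_{\Le^{3}(\Omega)}+\norm{\dev\sym\inc P}_{\Le^1(\Omega)}\big).
\end{align*}
The first is the borderline case from \cite{LMN}. All operators in these tables annihilate gradients. Hence each $(\xi,a\otimes\xi)$ is localisable and $\Sl=V$, so that $q\in\{1,\infty\}$ is impossible for non-injective $\A$.

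\subsection{Pressure and vorticity}
Let $n=3$, $P=(\pi,w)\in\R\times\R^3$, $\A[P]=w$ and $\B P=\nabla\pi+\curl w$, as in the vorticity form of the Stokes system. This operator is reduced $\C$-elliptic and has constant rank, with $\Sl=\Sr=\{0\}\times\R^3$. Thus
\[
\min_{a\in\R}\norm{\pi-a}_{\Le^1(\Omega)}\le c\big(\norm w_{\Le^1(\Omega)}+\norm{\nabla\pi+\curl w}_{\Le^1(\Omega)}\big),
\]
and \eqref{KMS1} holds for $q=\infty$ and $p>3$. The solutions $(\operatorname{Re}h,-e_3\operatorname{Im}h)$ with $h=(x_1+\im x_2)^d$ show that $\Spol=V$. So \eqref{KMS2} with $q=\infty$ fails on some Lipschitz domain.

\subsection{Operators of non-constant rank in the plane}\label{sec:plane}
Let $n=2$ and consider $(\sym,\Curl)$ on two subspaces $V\subset\R^{2\times2}$. Both restrictions are reduced $\C$-elliptic.
\begin{itemize}
\item For $P=\left(\begin{smallmatrix}0&u\\v&0\end{smallmatrix}\right)$, corresponding to two slip systems, $\Curl P=(\partial_1u,-\partial_2v)$. Here $\Sr=V$ but $\Sl=\{0\}$. So all three inequalities hold for $q=1$, although the wave cone spans $V$. For $q=\infty$, \eqref{KMS1} holds if and only if $p=\infty$.
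\item For $P=\left(\begin{smallmatrix}v&u\\-u&0\end{smallmatrix}\right)$ we have $\Curl P=(\partial_1u-\partial_2v,\partial_2u)$. For every complex $\zeta\ne0$, the kernel of $\B[\zeta]$ lies in $\{u=0\}$, where $\sym$ is injective. Yet the solutions $(u,v)=(x_1^d,d\,x_1^{d-1}x_2)$ give $\Spol=V$. So $\Spol$ cannot be replaced by the span of the complex wave cone. The failure for $q=\infty$ is visible in the solution $(\log x_1,x_2/x_1)$ on $\{|x_2|<x_1<1\}$.
\end{itemize}

\subsection{Hypothesis \eqref{H} cannot be deleted}
For Theorem \ref{thm:B}, take $n=3$, $V=\R^{2\times2}$, $\A=\sym$ and $\B P=(\Curl'P,\partial_3P)$, where $\Curl'$ acts in $(x_1,x_2)$. Then $\B$ is reduced $\C$-elliptic, and its last component forces $\Sl=\{0\}$. On the unit cube, \eqref{KMS2} with $q=1$ would imply the same inequality for $(\sym,\Curl)$ on the unit square, by using fields independent of $x_3$. This contradicts Ornstein's theorem, or Lemma \ref{lem:interior}. The first example in Section \ref{sec:plane} shows that $\Sr$ is not a general substitute for $\Sl$ either.

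For Theorem \ref{thm:A} we adapt the idea of \textsc{Schwartz}'s counterexample to spectral synthesis \cite{Schwartz}. Let $n\ge5$, $x=(x',x_n)$ and $\Box=\partial_n^2-\Delta_{x'}$. Put
\[
P=(u,v),\qquad\A[P]=v,\qquad\B P=(\Box u,\Delta u-\Box v),\qquad k=2,\quad j=1.
\]
Then $\ker\B[\xi]\subset\{u=0\}$ for real $\xi\ne0$. So $\B$ is reduced elliptic and $\A$ is injective on $\Sr$. For a non-zero $0\le\chi\in\Co_c^\infty((0,\infty))$ let
\[
u_0(x)=\int_{\R^{n-1}}\sin(x'\cdot\xi')\cos(x_n|\xi'|)\,\xi_1\chi(|\xi'|)\dif\xi',\qquad v_0=x_n\partial_nu_0.
\]
The field $F=(u_0,v_0)$ satisfies $\B F=0$, $\partial_1u_0(0)>0$ and $\D v_0(0)=0$. By the dispersive estimate for the wave equation, $u_0$ and its derivatives are $O(|x|^{-(n-2)/2})$. Hence $|F|+|\D F|=O(|x|^{-1/2})$. Define $P_N\in\Co_c^\infty(B_1;\R^2)$ by \eqref{eq:lac}. Then $\D\A[P_N]$ is uniformly bounded as before. So is $\B P_N$, which only involves derivatives of order at most one of the sum, on $\{|x|\ge\frac12\}$. Since $\D P_N(0)=N\D F(0)$, \eqref{KMS1} fails for $q=\infty$ and every $p$.

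\appendix
\section{A parametrix made of measures}
\begin{proof}[Proof of Lemma \ref{lem:measure}]
Let $\mathcal S=\Sl$ and $p=\infty$ for the first assertion, and $\mathcal S=\Sr$ for the second. Let $\mathfrak M$ consist of all sums of a compactly supported finite measure and a Schwartz function. This class is closed under convolution. Call a symbol \emph{good} if it has the form
\begin{equation}\label{eq:good}
\widehat\mu\,\A J+\widehat\nu\,\B+\widehat\kappa\,J,\qquad\mu,\nu,\kappa\in\mathfrak M,\quad|\widehat\kappa(\xi)|\le c(1+|\xi|)^{-\delta}\ \text{ for some }\delta>0,
\end{equation}
where we also require $\nu\in\Le^{p'}$ for the second assertion. Sums of good symbols are good.

\emph{Step 1: It suffices to show that $J$ is good.} Suppose that $J$ equals \eqref{eq:good}. Substituting the identity into itself gives
\[
J=\sum_{s<N}\widehat\kappa^{\,s}\big(\widehat\mu\,\A J+\widehat\nu\,\B\big)+\widehat\kappa^{\,N}J.
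\]
Discard the Schwartz parts of the kernels in front of $\A J$ and $\B$, and call the remaining compactly supported measures $\mu$ and $\nu$ again. Then $\widehat\Psi:=J-\widehat\mu\A J-\widehat\nu\B$ is the Fourier transform of a compactly supported distribution, and it is $O(|\xi|^{j-N\delta})$ at infinity. So $\Psi\in\Co_c^{n+1}$ for large $N$. Also $\widehat\Psi=O(|\xi|^j)$ at $0$, so the moments of $\Psi$ of order less than $j$ vanish. By repeated integration in the coordinate directions, $\Psi$ is a sum of $j$-th derivatives of $\Co_c^{n+1}$-functions. After adjusting powers of $\im$, this is \eqref{eq:measure} with $\varepsilon=1$. Scaling gives it for all $\varepsilon$, and allows us to place the supports in $B_1$.

\emph{Step 2: Symbols.} For $0\le\delta\le\frac12$, let $S^s_{1-\delta}$ be the class of smooth $\sigma$ with $|\partial^\alpha\sigma(\xi)|\le c_\alpha(1+|\xi|)^{s-(1-\delta)|\alpha|}$. Outside $B_1$, the kernel of such a symbol agrees with a Schwartz function. The kernel of its dyadic piece at $|\xi|\sim2^l$ is bounded by $c\,2^{l(s+n)}(1+2^{l(1-\delta)}|x|)^{-n-1}$. Summing over $l\ge0$, we find that
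\begin{equation}\label{eq:symb}
\text{the kernel of }\sigma\in S^s_{1-\delta}\text{ lies in }\mathfrak M\cap\Le^{p'}\qquad\text{if }s+n\delta+\tfrac np<0.
\end{equation}
Choose $L$ such that $\ell:=\mathrm{Id}-L\A$ vanishes on $\mathcal S$. Let $\beta$ be smooth, with $\beta=0$ on $B_1$ and $\beta=1$ outside $B_2$. Since $J=L\A J+(1-\beta)\ell J+\beta\ell J$, it remains to show that $\beta\ell J$ is good.

\emph{Step 3: Constant rank.} Here $\ell J[\xi]$ vanishes on $\ker\B[\xi]$, and the Moore-Penrose inverse $\B[\xi]^\dagger$ is smooth for $\xi\ne0$. So $\beta\ell J=(\beta\ell J\B^\dagger)\B$ with $\beta\ell J\B^\dagger\in S_1^{-m}$, and \eqref{eq:symb} applies.

\emph{Step 4: $n=2$.} We use a partition of unity on the projective line. It suffices to show that $\beta\gamma\ell J$ is good whenever $\gamma$ is smooth off $0$, even, $0$-homogeneous and supported in a sufficiently narrow double cone around a given line. Choose orthonormal coordinates in which this line is $\R e_1$, and put $t=\xi_2/\xi_1$ and $b(t)=\B[(1,t)]$.

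The Smith normal form of $b$ over $\R[t]$ yields a basis $(v_i(t))$ of $V$ with dual basis $(v_i^*(t))$, both polynomial in $t$, with the following property. For each $i$, either $bv_i\equiv0$, or there are an integer $a_i\ge0$ and a linear form $w_i^*(t)$ on $W$, smooth near $t=0$, such that
\[
b(t)v_i(t)=O(|t|^{a_i})\qquad\text{and}\qquad t^{a_i}v_i^*(t)=w_i^*(t)b(t).
\]
Put $g_i(t)=\ell J[(1,t)]v_i(t)$. Then $\ell J[\xi]=\sum_iX_i(\xi)$ with $X_i=\xi_1^jg_i(t)v_i^*(t)$.

If $bv_i\equiv0$, the map $\xi\mapsto v_i(\xi_2/\xi_1)$ shows that every $((1,t),v_i(t))$ is localisable, so $X_i=0$. For the other indices put $r_i(t)z=v_i^*(t)z(e_1,\dots,e_1)$, $z\in V_j$. On $\supp\gamma$ we then have the two expressions
\begin{equation}\label{eq:two}
X_i=g_ir_i\,J=\xi_1^{-m}t^{-a_i}g_iw_i^*\,\B.
\end{equation}
If $a_i>m$, then $(e_1,v_i(0))$ is localisable by the same map, and so $g_i(0)=0$. If $\mathcal S=\Sr$, then $g_i(0)=0$ as soon as $a_i\ge1$. Hence the following cases are exhaustive, and the third is not needed for the second assertion.

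\emph{Case $a_i=0$.} By \eqref{eq:two}, $\beta\gamma X_i=\sigma\B$ with $\sigma\in S_1^{-m}$, which is good by \eqref{eq:symb}.

\emph{Case $g_i(0)=0$.} Let $\theta(\xi)=\chi(|\xi_1|^\delta t)$, where $\chi\in\Co_c^\infty(\R)$ equals $1$ near $0$. By \eqref{eq:two}, $\beta\gamma(1-\theta)X_i=\sigma\B$ with $\sigma\in S_{1-\delta}^{-m+a_i\delta}$. Since $m>\frac2p$, this is good by \eqref{eq:symb} for small $\delta>0$. The rest is $\widehat\kappa J$ with $\widehat\kappa=\beta\gamma\theta g_ir_i$. As $t$ divides $g_i$, we have $\widehat\kappa\in S_{1-\delta}^{-\delta}$. More precisely, its dyadic piece at $|\xi|\sim2^l$ is
\[
2^{-l\delta}\phi_l\big(2^{-l}\xi_1,2^{-l(1-\delta)}\xi_2\big),
\]
where the $\phi_l$ have a common compact support and uniformly bounded derivatives of each order. The kernel of this piece has $\Le^1$-norm $O(2^{-l\delta})$. Thus $\kappa\in\mathfrak M$, and $\widehat\kappa J$ is good.

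\emph{Case $1\le a_i\le m$.} Take $\phi\in\Co_c^\infty(\R)$ with $\widehat\phi(s)=1+O(|s|^m)$ at $0$, and put $h(s)=(1-\widehat\phi(s))s^{-m}$. The first $m$ primitives of $\delta_0-\phi$ have compact support. Hence, for $f\in\{h,\widehat\phi\}$, both $f(\xi_2)$ and $\xi_2f(\xi_2)$ are Fourier transforms of compactly supported measures on the $x_2$-axis. By \eqref{eq:two} and Lemma \ref{lem:split},
\[
\beta\gamma X_i=h(\xi_2)\,\beta\gamma\,t^{m-a_i}g_iw_i^*\,\B+\widehat\phi(\xi_2)\,\beta\gamma g_ir_i\big(M_0\A J+M_1\B\big).
\]
The coefficient containing $M_1$ is $\widehat\phi(\xi_2)$ times a symbol in $S_1^{-m}$, so its kernel lies in $\mathfrak M$. The other two coefficients have the form $f(\xi_2)\beta\sigma$ with $\sigma$ smooth off $0$, even and $0$-homogeneous. Being even, $\sigma$ equals $\sigma(e_1)$ on both halves of the $\xi_1$-axis. Therefore $\sigma=\sigma(e_1)+\xi_2\sigma_1$ with $\sigma_1$ smooth off $0$ and homogeneous of degree $-1$, and
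\[
f(\xi_2)\beta\sigma=f(\xi_2)\,\beta\,\sigma(e_1)+\big(\xi_2f(\xi_2)\big)(\beta\sigma_1).
\]
Since $1-\beta\in\Co_c^\infty$ and $\beta\sigma_1\in S_1^{-1}$, every factor on the right has its kernel in $\mathfrak M$. So $\beta\gamma X_i$ is good, and the proof is complete.
\end{proof}

\end{document}
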